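\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
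\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}

\title{Unramified Galois representations that do not lift modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question of Khare and Serre asks whether every mod $p$ Galois representation lifts modulo $p^2$. Over number fields, a counterexample was recently found by Scavia, whose method requires ramification. We show that for every odd prime $p$ there are everywhere unramified mod $p$ representations of number fields with no lift modulo $p^2$, however much ramification the lift is allowed. Their dimension depends only on $p$, and the field may be chosen to contain any given number field. The main step is to construct a first order deformation of a representation of a finite $p$-group which is trivial on every cyclic subgroup, but pairs non-trivially with the obstruction to lifting.
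\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first step in lifting a mod $p$ representation of an absolute Galois group $G_K$ to the $p$-adic integers is to lift it modulo $p^2$. Khare \cite{Kha97} proved that this is always possible in dimension two when $K$ is a number field, and Serre observed that the proof applies to any field. This led to the following question (see \cite[Question 1.1]{KL20}).

\begin{question}[Khare--Serre]
\label{KS}
Does every continuous homomorphism $G_K \to \GL_n(\F)$ lift to a continuous homomorphism $G_K \to \GL_n(\Z/p^2\Z)$?
\end{question}

For general fields the answer is negative, by work of Merkurjev and Scavia \cite{MS24}; see also De Clercq \cite{DC26}. The arithmetic case is more delicate. B\"ockle \cite{Boc03} gave a positive answer for local fields, and for global fields when the image is large. The lifting theorems of Fakhruddin, Khare and Patrikis \cite{FKP22} allow reducible representations, under hypotheses that include the vanishing of a certain first cohomology group. In small dimension there is the following result, which needs no assumption on the image.

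\begin{theorem}[Khare--Larsen \cite{KL20}]
\label{KLthm}
Let $p$ be odd and let $K$ be a global field containing a primitive root of unity of order $p^2$. Then every continuous homomorphism $G_K \to \GL_3(\F)$ lifts to $\GL_3(\Z/p^2\Z)$.
\end{theorem}

Scavia \cite{Sca26} has recently used Brauer reciprocity to show that Question \ref{KS} has a negative answer for global fields too. His representation can be chosen to be tamely ramified, but he points out that his methods cannot produce an unramified one. Related examples, for the problem in which the ramification of the lift is restricted, are given by Luo \cite{Luo26}.

Our aim is to settle the unramified case. Here the local conditions are as mild as they can be: at each prime, one obtains a lift to $\Z_p$ simply by lifting a Frobenius matrix. We show that for every odd $p$ a global lift modulo $p^2$ may nevertheless fail to exist.

The obstruction is a cohomology class of degree three, which we attach to any first order deformation in \S\ref{background}. In \S\ref{heis} we find a deformation for which this class is non-zero, although all characteristic polynomials are constant. In \S\ref{resolutions} we replace it, without losing the class, by a deformation that is constant on every cyclic subgroup. In \S\ref{realise} we show that the class survives on the ring of integers of a number field, and in \S\ref{final} we deduce the result.

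\subsection{Notation}

The following notation is fixed throughout. Actions of profinite groups are continuous, and their subgroups are closed. \\

\noindent \begin{tabular}{l p{0.78\linewidth}}
$p$ & an odd prime, \\
$\F[\eps]$ & the ring of dual numbers, with $\eps^2=0$, \\
$R[\eps]$ & $=R \otimes_{\F} \F[\eps]$, for an $\F$-vector space $R$, \\
$\langle \gamma \rangle$ & the (closed) subgroup generated by $\gamma$, \\
$\NN(H)$ & the normaliser of a subgroup $H$, \\
$\bar{\theta}$ & the image in $H^3(H,\Q/\Z)$ of a class $\theta \in H^3(H,\F)$, \\
$G_K, \OO_K$ & the absolute Galois group and ring of integers of a number field $K$, \\
$\OO_v, K_v$ & the henselisation of $\OO_K$ at a finite prime $v$, and its field of fractions, \\
$H^i(T)$ & the \'etale cohomology of a scheme $T$ with coefficients in $\F$.
\end{tabular}

\subsection{Statement of results}

Our main result is the following.

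\begin{theorem}[=Theorem \ref{main}]
\label{intromain}
Let $p$ be an odd prime. There is an integer $n$ with the following property. For every number field $k$ and every finite set $S_0$ of rational primes, there exist a finite extension $K/k$ and a continuous homomorphism $\rho: G_K \to \GL_n(\F)$ such that:
\begin{enumerate}[(i)]
\item $\rho$ is unramified at every place of $K$, and is trivial on the decomposition groups above $S_0$;
\item $\rho$ has no continuous lift $G_K \to \GL_n(\Z/p^2\Z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
No condition is placed on the ramification of the lift in (ii). Since $n$ is independent of $k$, the theorem also shows that no assumption on the roots of unity in $K$ will extend Theorem \ref{KLthm} to dimension $n$. Our proof uses compactness and gives no explicit value of $n$. We make no claim for $p=2$.
\end{remark}

The proof has an algebraic half and an arithmetic half. For the terms used in the first, see Definitions \ref{defdef} and \ref{deftheta}.

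\begin{theorem}[=Theorem \ref{group}]
There exist a finite $p$-group $G$ and a deformation $W$ of $G$ such that $W$ is constant on every cyclic subgroup of $G$ and $\bar{\theta}(W) \neq 0$.
\end{theorem}

\begin{theorem}[=Theorem \ref{field}]
Let $G$ be a finite group and let $\theta \in H^3(G,\F)$ satisfy $\bar{\theta} \neq 0$. Let $k$ be a number field and $S_0$ a finite set of rational primes. Then there exist a finite extension $K$ of $k(\mu_p)$ and a $G$-torsor over $\Spec \OO_K$, split at all primes above $S_0$, which pulls $\theta$ back to a non-zero element of $H^3(\Spec \OO_K)$.
\end{theorem}

\begin{remark}
This pullback is Kim's arithmetic Chern--Simons invariant \cite{Kim20}. Non-trivial examples for particular groups and classes were constructed in \cite{CKKPY20,BCGKPT18}.
\end{remark}

\section{Background on deformations and three-manifolds}
\label{background}

We begin with the two standard cohomology classes of deformation theory. In this section $H$ is a discrete or profinite group.

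\begin{definition}
\label{defdef}
A \emph{deformation} of $H$ is a free $\F[\eps]$-module $E$ of finite rank with a linear action of $H$. It is \emph{constant} if it is isomorphic to $R[\eps]$ for some representation $R$ of $H$ over $\F$. We write $\ad E=\End(E/\eps E)$.
\end{definition}

Choose a basis of $E$. Let $\rho(g)$ be the matrix of $g \in H$ on $E/\eps E$ and let $(1+\eps x(g))\rho(g)$ be its matrix on $E$. Choose lifts $\tilde{\rho}(g)$ of the $\rho(g)$ to $\Z/p^2\Z$, continuously in $g$, and write
$$\tilde{\rho}(g)\tilde{\rho}(h)=(1+p\,c(g,h))\tilde{\rho}(gh).$$
Then $x$ and $c$ are cocycles, and their classes $x_E \in H^1(H,\ad E)$ and $c_E \in H^2(H,\ad E)$ are independent of the choices. The class $x_E$ vanishes if and only if $E$ is constant, and $c_E$ vanishes if and only if $\rho$ lifts to a representation over $\Z/p^2\Z$.

\begin{definition}
\label{deftheta}
For a deformation $E$ of $H$, we set $\theta(E)=\Tr(c_E \cup x_E) \in H^3(H,\F)$.
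\end{definition}

This class commutes with pullback along group homomorphisms, and vanishes if $E$ is constant.

\begin{lemma}
\label{props}
\begin{enumerate}[(i)]
\item[]
\item A direct summand of a constant deformation is constant.
\item If $0 \to E' \to E \to E'' \to 0$ is an exact sequence of deformations, then $\theta(E)=\theta(E')+\theta(E'')$.
\item If $H$ is discrete and $E_0$ is a deformation of a subgroup $H_0$ of finite index, then $\theta(\Ind_{H_0}^H E_0)$ is the corestriction of $\theta(E_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The class $x$ of a summand is a diagonal component of the class of the sum.

(ii): Take a basis adapted to $E'$ and block triangular lifts. Then $c$ and $x$ are block triangular, and their diagonal blocks are the cocycles of $E'$ and $E''$.

(iii): Take block monomial lifts. Then $c$ and $x$ take values in the algebra $\Ind_{H_0}^H \ad E_0$ of block diagonal matrices. They correspond to $c_{E_0}$ and $x_{E_0}$ under Shapiro's isomorphism, which respects cup products. The trace on this algebra factors through the augmentation $\Ind_{H_0}^H \F \to \F$, which induces corestriction.
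\end{proof}

We shall need two results from the topology of three-manifolds.

\begin{fact}[Sakuma \cite{Sak81}, Brooks \cite{Bro85}]
\label{brooks}
Every closed connected oriented three-manifold has a two-fold branched cover which is hyperbolic and fibres over the circle.
\end{fact}

\begin{fact}[Wilton--Zalesskii \cite{WZ17}]
\label{wz}
If $M$ is a closed hyperbolic three-manifold, then every finitely generated pro-$p$ subgroup of the profinite completion of $\pi_1(M)$ is a free pro-$p$ group.
\end{fact}

Wilton and Zalesskii prove this for all torsion-free, hyperbolic, virtually special groups, a class which contains $\pi_1(M)$ by Agol's theorem \cite{Ago13}.

\begin{lemma}
\label{cover}
Let $G$ be a finite group and let $\theta \in H^3(G,\F)$ satisfy $\bar{\theta} \neq 0$.
\begin{enumerate}[(i)]
\item There exist a closed connected oriented hyperbolic three-manifold $M$, fibred over the circle, and a homomorphism $r:\pi_1(M) \to G$ such that $r^*\theta \neq 0$ in $H^3(M,\F)$.
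\item There exist a torsion-free pro-$p$ group $\Gamma$ and a homomorphism $\Gamma \to G$ such that $\bar{\theta}$ has non-zero pullback to $\Gamma$, and $\NN(\langle \gamma \rangle)$ is procyclic for every $\gamma \neq 1$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Since $H^3(G,\Q/\Z)=\Hom(H_3(G,\Z),\Q/\Z)$, the class $\theta$ is non-zero on some element of $H_3(G,\Z)$. Every integral homology class of degree three is represented by a closed oriented three-manifold, and $\theta$ is non-zero on one of its components. Now apply Fact \ref{brooks} and use that $p$ is odd.

(ii): The pullback of $\bar{\theta}$ to the profinite completion of $\pi_1(M)$ is non-zero, as it is non-zero in $H^3(M,\Q/\Z)=\Q/\Z$. It therefore remains non-zero on a Sylow pro-$p$ subgroup $\Gamma$. By Fact \ref{wz}, finitely generated subgroups of $\Gamma$ are free, so $\Gamma$ is torsion-free. A free pro-$p$ group of rank at least two has no non-trivial procyclic normal subgroup \cite[\S 8.6]{RZ10}. Hence every finitely generated subgroup of $\NN(\langle \gamma \rangle)$ containing $\gamma$ is procyclic, and so every finite quotient of $\NN(\langle \gamma \rangle)$ is cyclic.
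\end{proof}

\section{A deformation of the Heisenberg group}
\label{heis}

If a deformation is constant on every cyclic subgroup, then all of its characteristic polynomials have coefficients in $\F$. We first show that this weaker property is compatible with $\bar{\theta} \neq 0$. Our starting point is the Jordan block of size $p+1$, which Khare and Larsen \cite[\S 2]{KL20} showed does not lift as a representation of $\Z/p^2\Z$.

\begin{notation}
Let $q=p^2$. Let $\Pi$ be the integral Heisenberg group, that is, $\Z^3$ with the product
$$(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab'),$$
and let $\Pi_q$ be the normal subgroup of triples with all entries divisible by $q$. For $g=(a,b,z) \in \Pi_q$ we put $\alpha(g)=a/q$, $\eta(g)=b/q$ and $\chi(g)=z/q$.
\end{notation}

The maps $\alpha, \eta: \Pi_q \to \Z$ are homomorphisms, whereas
\begin{equation}
\label{chi}
\chi(gh)=\chi(g)+\chi(h)+q\,\alpha(g)\eta(h).
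\end{equation}
The group $\Pi$ is the fundamental group of a closed, oriented, aspherical three-manifold, the Heisenberg nilmanifold. The finite cover corresponding to $\Pi_q$ is a circle bundle over a torus. The classes $\alpha,\eta$ form a basis for the first cohomology of the torus, and the fibre represents $(0,0,q)$.

Let $E_0=\F[\eps][t]/(t^{p+1}-\eps)$. On this ring $t^{2p+2}=0$, and $2p+2 \leqslant q$ since $p$ is odd, so $(1+t)^q=1$. By (\ref{chi}), we obtain a deformation of $\Pi_q$ by letting $g$ act on $E_0$ as multiplication by $(1+t)^{\chi(g)}$.

\begin{lemma}
\label{theta0}
The class $\theta(E_0) \in H^3(\Pi_q,\F)$ is non-zero.
\end{lemma}

\begin{proof}
In the basis $1,t,\dots,t^p$, multiplication by $t$ has matrix $T+\eps B$. Here $T$ is a nilpotent Jordan block, and $B$ sends $t^p$ to $1$ and kills the other basis vectors. Let $\tilde{T}$ be the same Jordan block over $\Z/p^2\Z$. The binomial coefficient $\binom{q}{j}$ is congruent modulo $p^2$ to $0$ for $0<j<p$ and to $p$ for $j=p$. Hence $(1+\tilde{T})^q=1+p\tilde{T}^p$. With the lifts $\tilde{\rho}(g)=(1+\tilde{T})^{\chi(g)}$, equation (\ref{chi}) gives
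$$c(g,h)=-\alpha(g)\eta(h)T^p.$$

As $T^p$ commutes with every $\rho(g)$, the map $g \mapsto \Tr(T^px(g))$ is a homomorphism. It depends only on $\chi(g)$, and when $\chi(g)=1$ its value is
$$\Tr(T^pB(1+T)^{-1})=\Tr(T^pB)=1.$$
It is therefore $\chi \bmod p$, and $\theta(E_0)=-\alpha \cup \eta \cup \chi$. This is non-zero because $\alpha \cup \eta$ is, up to sign, Poincar\'e dual to the fibre, on which $\chi$ takes the value $1$.
\end{proof}

\begin{lemma}
\label{charpoly}
The characteristic polynomial of every $g \in \Pi$ on $E=\Ind_{\Pi_q}^{\Pi} E_0$ lies in $\F[X]$.
\end{lemma}

\begin{proof}
Let $d$ be the order of $g$ in $\Pi/\Pi_q$. The characteristic polynomial is the product of the polynomials
$$\det(X^d-w^{-1}g^dw \mid E_0),$$
where $w$ runs over representatives of the orbits of $g$ on $\Pi/\Pi_q$ by left multiplication. This factor is unchanged if $w$ is multiplied on the left by an element of the centraliser of $g$ in $\Pi$.

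If $g=(a,b,z)$, then the centraliser contains $(0,0,1)$ and $(a_0,b_0,0)$, where $(a_0,b_0)$ is a primitive vector of which $(a,b)$ is a multiple. Its image $Y$ in $\Pi/\Pi_q$ is thus a non-cyclic $p$-group. So $Y/\langle g \rangle$ is a non-trivial $p$-group, and it acts freely on the set of orbits. It follows that the characteristic polynomial is a $p^{\rm th}$ power in $\F[\eps][X]$, and all such powers lie in $\F[X]$.
\end{proof}

\begin{proposition}
\label{seed}
There exist a finite $p$-group $G_0$ and a deformation $E$ of $G_0$ such that $\bar{\theta}(E) \neq 0$ and every element of $G_0$ has characteristic polynomial in $\F[X]$.
\end{proposition}

\begin{proof}
Take $E$ as in Lemma \ref{charpoly} and let $G_0$ be the image of $\Pi$ in $\GL(E)$. This is a $p$-group, since $\Pi/\Pi_q$ is a $p$-group and $\Pi_q$ acts with exponent dividing $q$. For a connected finite cover of closed oriented three-manifolds, corestriction is an isomorphism in degree three. By Lemmas \ref{props}(iii) and \ref{theta0}, the class $\theta(E)$ is therefore non-zero on the fundamental class in $H_3(\Pi,\Z)$. Hence it is non-zero on the image of that class in $H_3(G_0,\Z)$.
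\end{proof}

\section{Resolutions by constant deformations}
\label{resolutions}

By Lemma \ref{props}(ii), replacing $E$ by the kernel of a surjection $R[\eps] \to E$ only changes the sign of $\theta$. We shall show that finitely many such replacements make the deformation of Proposition \ref{seed} constant on all procyclic subgroups, after a suitable pullback.

\subsection{The procyclic case}

We first treat one procyclic group at a time.

\begin{lemma}
\label{local}
Let $E$ be a deformation of $\Z_p$ on which a generator $\gamma$ has characteristic polynomial in $\F[X]$. Then for some $m$ there are exact sequences of deformations of $\Z_p$
$$0 \to E_{i+1} \to R_i[\eps] \to E_i \to 0 \qquad (0 \leqslant i<m),$$
starting with $E_0=E$ and ending with a constant deformation $E_m$.
\end{lemma}

\begin{proof}
We regard $E$ as a module over $\Lambda=\F[[t]]$, with $t=\gamma-1$. Let $T+\eps B$ be the matrix of $t$, of size $s$ say; note that $T$ is nilpotent. Then $E$ is the cokernel on $\Lambda^s[\eps]$ of
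$$t-T-\eps B=(1+\eps \beta)(t-T), \qquad \text{where } \beta=-B(t-T)^{-1} \in M_s(\F(\!(t)\!)).$$
The determinant of this matrix is $(1+\eps \Tr \beta)t^s$, so our hypothesis says that $\Tr \beta=0$. Over any field, a matrix of trace zero is a sum of nilpotent matrices; write $\beta=\beta_1+\dots+\beta_m$ in this way. Each $\beta_j$ preserves the $\Lambda$-lattice $L_j=\sum_{i \geqslant 0} \beta_j^i\Lambda^s$.

Put $g_j=1+\eps(\beta_1+\dots+\beta_j)$, with $g_0=1$, and consider the following submodules of $\F(\!(t)\!)^s[\eps]$:
$$P_0=\Lambda^s[\eps], \qquad P_j=g_{j-1}L_j[\eps]=g_jL_j[\eps] \quad (1 \leqslant j \leqslant m), \qquad P_{m+1}=g_m(t-T)\Lambda^s[\eps].$$
Call two such modules \emph{linked} if they have the form $gL[\eps]$ and $gL'[\eps]$, for lattices $L,L'$ and the same invertible matrix $g$. Then $P_j$ and $P_{j+1}$ are linked for every $j$. Being linked is unaffected by multiplying either module by a power of $t$. If one of two linked modules contains the other, then the quotient is isomorphic to $(L/L')[\eps]$ and so is constant.

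Now list the $P_j$ alternately from the two ends, as
$$Q_0=P_0, \quad Q_1=P_{m+1}, \quad Q_2=P_1, \quad Q_3=P_m, \quad \dots, \quad Q_{m+1}.$$
Then $Q_0/Q_1 \cong E$, each $Q_i$ is linked to $Q_{i+2}$, and $Q_m$ is linked to $Q_{m+1}$. After multiplying $Q_2,Q_3,\dots$ by suitable powers of $t$, we may assume that $Q_0 \supseteq Q_1 \supseteq \dots \supseteq Q_{m+1}$. The quotients $E_i=Q_i/Q_{i+1}$ are finite, and they are free over $\F[\eps]$ because this ring is self-injective. The required sequences are
$$0 \to Q_{i+1}/Q_{i+2} \to Q_i/Q_{i+2} \to Q_i/Q_{i+1} \to 0. \qedhere$$
\end{proof}

\subsection{Gluing}

We now carry out these resolutions simultaneously on all procyclic subgroups. The idea is to induce the local surjections and add them together. As in Schanuel's lemma, a term that factors through a given surjection only contributes a constant summand to the kernel.

\begin{notation}
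In this subsection, $\Gamma$ is a pro-$p$ group in which $\NN(\langle \gamma \rangle)$ is procyclic for every $\gamma \neq 1$, and $N$ is a fixed open normal subgroup of $\Gamma$.
\end{notation}

\begin{definition}
\label{level}
Let $E$ be a deformation of a subgroup $H$ of $\Gamma$. We say that $E$ has \emph{level $\leqslant 0$} if it is constant. For $m \geqslant 1$, we say that $E$ has \emph{level $\leqslant m$} if there is a surjection $\varphi: R[\eps] \to E$ of deformations of $H$ which splits over $H \cap N$ and whose kernel has level $\leqslant m-1$. We call such a $\varphi$ an \emph{$m$-cover}.
\end{definition}

Having level $\leqslant m$ implies having level $\leqslant m+1$. It is preserved by restriction to a subgroup and by adding a constant summand.

\begin{lemma}
\label{spread}
If a deformation of $\Gamma$ has level $\leqslant m$ on a subgroup $H$, then it has level $\leqslant m$ on an open subgroup containing $H$.
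\end{lemma}

\begin{proof}
Definition \ref{level} involves finitely many finite $H$-modules, maps and splittings. For a small enough open normal subgroup $U$ of $\Gamma$, the action on each module factors through $H/(H \cap U)=HU/U$, and so extends to $HU$. We take $U \subseteq N$ acting trivially on the given deformation, so that this extension agrees with the given action. The maps are then equivariant for $HU$, and the splittings are equivariant for $(H \cap N)U=HU \cap N$.
\end{proof}

\begin{proposition}
\label{glue}
Let $m \geqslant 1$ and let $E$ be a deformation of $\Gamma$ which has level $\leqslant m$ on every procyclic subgroup. Then there is an exact sequence of deformations of $\Gamma$
$$0 \to E' \to R[\eps] \to E \to 0$$
such that $E'$ has level $\leqslant m-1$ on every procyclic subgroup.
\end{proposition}

\begin{proof}
\emph{Step 1: local covers.} Let $\Omega=\{\gamma \in \Gamma \setminus N: \gamma^p \in N\}$, which is compact. For $\gamma \in \Omega$, the group $\NN(\langle \gamma \rangle)$ is procyclic. By Lemma \ref{spread}, it lies in an open subgroup $H_\gamma$ on which $E$ has level $\leqslant m$. As the open normal subgroup $U$ shrinks, the groups $\NN(\langle \gamma \rangle U)$ decrease to $\NN(\langle \gamma \rangle)$. We can therefore choose an open normal $U_\gamma \subseteq N$ with $\NN(\langle \gamma \rangle U_\gamma) \subseteq H_\gamma$.

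Cover $\Omega$ by finitely many of the cosets $\gamma U_\gamma$, and let $U \subseteq N$ be an open normal subgroup contained in the corresponding $U_\gamma$. If $\delta \in \Omega$ lies in one of these cosets $\gamma U_\gamma$, then
$$\NN(\langle \delta \rangle U) \subseteq \NN(\langle \delta \rangle U_\gamma)=\NN(\langle \gamma \rangle U_\gamma) \subseteq H_\gamma.$$
So for each $P$ in the finite set $\mathcal{P}=\{\langle \delta \rangle U: \delta \in \Omega\}$, there is an $m$-cover $\varphi_P: R_P[\eps] \to E$ over the group $\NN(P)$. We choose one for a single $P$ in each conjugacy class, and define the others by conjugation. Since $\varphi_P$ is defined over the whole normaliser, its conjugate by \emph{any} $g \in \Gamma$ is isomorphic to $\varphi_{gPg^{-1}}$.

\emph{Step 2: the surjection.} Let $\mathcal{Q}=\{\langle \gamma \rangle U: \gamma \notin N\}$. For $Q \in \mathcal{Q}$, the quotient $Q/U$ is a cyclic $p$-group, so the subgroups between $U$ and $Q$ form a chain. Let $P(Q)$ be the smallest of them which is not contained in $N$. Then $P(Q) \in \mathcal{P}$ and $Q \subseteq \NN(P(Q))$. Define
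$$R=\Ind_N^\Gamma E \ \oplus \ \bigoplus_{Q \in \mathcal{Q}} \Ind_Q^\Gamma R_{P(Q)},$$
where in the first term $E$ is regarded as a representation over $\F$. By Frobenius reciprocity, the multiplication map $E \otimes_{\F} \F[\eps] \to E$ and the maps $\varphi_{P(Q)}$ give a surjection $\varphi: R[\eps] \to E$. Let $E'$ be its kernel. We examine $E'$ on a procyclic subgroup $C$.

\emph{Step 3: the case $C \subseteq N$.} An $m$-cover of $E$ over $C$ is split, so $E$ is constant on $C$ by Lemma \ref{props}(i). The multiplication map, and hence also $\varphi$, therefore splits over $C$. Thus $E'$ is a summand of $R[\eps]$ over $C$ and is constant.

\emph{Step 4: the case $C \not\subseteq N$.} Put $P_0=P(CU)$. By Mackey's formula, the restriction of $R$ to $C$ is a direct sum of modules $\Ind_D^C R_D$ of two kinds:
\begin{enumerate}[(a)]
\item $D=C \cap N$ and $R_D=E$;
\item $D=C \cap Q$ and $R_D=R_{P(Q)}$ for some $Q \in \mathcal{Q}$, with the map $R_D[\eps] \to E$ equal to $\varphi_{P(Q)}$.
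\end{enumerate}
In (b) we have used the last sentence of Step 1. The identity coset for $Q=CU$ contributes $R_{P_0}$ itself. Write $R=R_{P_0} \oplus R'$, where $R'$ is the sum of the other terms.

We claim that each map $R_D[\eps] \to E$ factors $D$-equivariantly through $\varphi_{P_0}$. If $D \subseteq N$, this holds because $\varphi_{P_0}$ splits over $D$. Otherwise we are in case (b), and $DU$ is a subgroup of both $CU$ and $Q$ which is not contained in $N$. Then $P(Q)=P(DU)=P_0$, so the map is $\varphi_{P_0}$ itself. This proves the claim.

By Frobenius reciprocity, the restriction of $\varphi$ to $R'[\eps]$ now factors $C$-equivariantly through $\varphi_{P_0}$. Hence $E' \cong \ker \varphi_{P_0} \oplus R'[\eps]$ over $C$, and this has level $\leqslant m-1$.
\end{proof}

We can now prove the algebraic half of the main theorem.

\begin{theorem}
\label{group}
There exist a finite $p$-group $G$ and a deformation $W$ of $G$ such that $W$ is constant on every cyclic subgroup of $G$ and $\bar{\theta}(W) \neq 0$.
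\end{theorem}

\begin{proof}
Take $G_0$ and $E$ from Proposition \ref{seed}, and take $\Gamma \to G_0$ from Lemma \ref{cover}(ii), with kernel $\Gamma_0$. We regard $E$ as a deformation of $\Gamma$; it still has $\bar{\theta}(E) \neq 0$.

Apply Lemma \ref{local} to each of the finitely many homomorphisms $\Z_p \to G_0$. We obtain integers $m$ and $e$ such that each resolution has length at most $m$ and $p^e\Z_p$ acts trivially on all of its terms. The set $\{\gamma^{p^e}: \gamma \notin \Gamma_0\}$ is compact, and it does not contain $1$ since $\Gamma$ is torsion-free. Let $N$ be an open normal subgroup disjoint from it.

If $\gamma \in \Gamma_0$, then $E$ is constant on $\langle \gamma \rangle$. If $\gamma \notin \Gamma_0$, then $\langle \gamma \rangle \cap N \subseteq \langle \gamma^{p^e} \rangle$ acts trivially on the resolution attached to $\gamma$. Its sequences consist of free $\F[\eps]$-modules, so they split over $\langle \gamma \rangle \cap N$. Thus $E$ has level $\leqslant m$ on every procyclic subgroup.

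Applying Proposition \ref{glue} $m$ times gives a deformation $W$ of $\Gamma$ which is constant on every procyclic subgroup. By Lemma \ref{props}(ii) we have $\theta(W)=(-1)^m\theta(E)$. Let $G$ be the image of $\Gamma$ in $\GL(W)$. Every cyclic subgroup of $G$ is the image of a procyclic subgroup of $\Gamma$, and $\bar{\theta}(W)$ is non-zero on $G$ because its pullback to $\Gamma$ is non-zero.
\end{proof}

\section{Degree three classes on rings of integers}
\label{realise}

Throughout this section, $G$ is a finite group, $\theta \in H^3(G,\F)$ is a class with $\bar{\theta} \neq 0$, and $k$ is a number field. All number fields that occur will contain $k(\mu_p)$, and so will be totally imaginary. We fix an identification $\mu_p \cong \F$. When a scheme $T$ carries a $G$-torsor, we also write $\theta$ for the resulting class in $H^3(T)$.

\subsection{Constructing a curve}

For a smooth projective family of curves $\CC \to B$, the trace map gives a homomorphism $\int: H^3(\CC) \to H^1(B)$ which commutes with base change. Over $\C$ it is integration along the fibres, up to a unit of $\F$.

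\begin{lemma}
\label{curve}
There exist a finite extension $F$ of $k(\mu_p)$, a smooth projective geometrically connected curve $C/F$ with a rational point, and a $G$-torsor over $C$, such that $\int \theta \neq 0$ in $H^1(\Spec F)$.
\end{lemma}

\begin{proof}
Take $M$ and $r$ from Lemma \ref{cover}(i). Then $M$ is the mapping torus of an element $\phi_0$ of the pointed mapping class group $\Mod$ of a closed connected surface $\Sigma$ of genus $g \geqslant 2$. So $\pi_1(M)=\pi_1(\Sigma) \rtimes \Z$. Let $r_0$ be the restriction of $r$ to $\pi_1(\Sigma)$ and let $a_0 \in G$ be the image of the generator of $\Z$. The pairs $(\phi,a) \in \Mod \times\, G$ satisfying $r_0 \circ \phi_*=ar_0a^{-1}$ form a subgroup $\Delta$ of finite index, which contains $(\phi_0,a_0)$.

Let $B_0$ be the variety of tricanonically embedded smooth curves of genus $g$ with a marked point. It is a bundle with connected fibres over the moduli stack of pointed curves, so $\pi_1(B_0(\C))$ surjects onto $\Mod$. Let $B_1$ be the quotient by $G$ of the free locus in a faithful linear representation, so that $\pi_1(B_1(\C))$ surjects onto $G$. Let $B$ be the connected finite \'etale cover of $B_0 \times B_1$ corresponding to $\Delta$, and let $\CC \to B$ be the pointed family of curves over it.

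We have $\pi_1(\CC(\C))=\pi_1(\Sigma) \rtimes \pi_1(B(\C))$. This group maps to $G$, by $r_0$ on the first factor and by the projection $\Delta \to G$ on the second. By the Riemann existence theorem we obtain a $G$-torsor over $\CC$, and all of these objects descend to a number field containing $k(\mu_p)$.

Over a loop in $B(\C)$ with image $(\phi_0,a_0)$, the family with its torsor is $(M,r)$. So $\int \theta \in H^1(B)$ is non-zero on this loop, and it defines a geometrically connected cover of $B$ of degree $p$. Hilbert's irreducibility theorem, applied to a generically finite map from $B$ to affine space, gives a closed point of $B$ at which this cover does not split. We take $C$ to be the fibre over that point.
\end{proof}

\subsection{Specialising to a closed point}

For a morphism of schemes $T' \to T$, let $H^i(T,T')$ denote relative cohomology, that is, the cohomology of the fibre of $R\Gamma(T,\F) \to R\Gamma(T',\F)$. Since $H^3(BG,\mathrm{pt};\F)=H^3(G,\F)$, a $G$-torsor over $T$ with a trivialisation over $T'$ gives a class $\theta \in H^3(T,T')$, functorially in these data.

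Let $K \supseteq \mu_p$ be a number field and let $S$ be a finite set of finite primes, containing those above $p$. Write $U_K=\Spec \OO_{K,S}$ and $\partial_K=\coprod_{v \in S} \Spec K_v$. Each $\Spec \OO_v$ has no cohomology above degree one, so excision gives
\begin{equation}
\label{excision}
H^3(U_K,\partial_K) \cong H^3\Big(\Spec \OO_K, \coprod_{v \in S} \Spec \OO_v\Big) \cong H^3(\Spec \OO_K).
\end{equation}
The group on the left is cohomology with compact support, and class field theory describes it as follows.

\begin{fact}\cite[Chapter II, \S\S 1--2]{Mil06}
\label{cft}
For every closed point $v$ of $U_K$, the Gysin map $\F \cong H^1(v) \to H^3(U_K,\partial_K)$ is an isomorphism.
\end{fact}

\begin{theorem}
\label{field}
Let $S_0$ be a finite set of rational primes. Then there exist a finite extension $K$ of $k(\mu_p)$ and a $G$-torsor over $\Spec \OO_K$, split at all primes above $S_0$, for which $\theta \neq 0$ in $H^3(\Spec \OO_K)$.
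\end{theorem}

\begin{proof}
We shall map the curve $C/F$ of Lemma \ref{curve} to the projective line and compare two fibres.

\emph{Step 1: an integral model.} Let $P_0 \in C(F)$. Choose a finite set $S$ of finite primes of $F$, containing those above $S_0 \cup \{p\}$, such that $C$ extends to a smooth projective curve $\CC \to U=U_F$ and the torsor extends to $\CC$. Put $\psi=\int \theta \in H^1(U)$. By Chebotarev's theorem, there is a closed point $v_0$ of $U$ with $\psi|_{v_0} \neq 0$.

By weak approximation, $F$ has a finite extension in which $v_0$ splits completely, and over which the fibre of the torsor at $P_0$ is split at every prime above $S$. Replacing $F$ by this extension, we may assume that the fibre at $P_0$ is trivial over $F_v$ for all $v \in S$.

Let $D \subset \CC$ be the section through $P_0$, which is an ample divisor. Since $\Pic(D)$ is finite, some $\OO(dD)$ with $d>0$ has a global section that vanishes nowhere on $D$. Dividing the canonical section by this one gives a finite morphism
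$$f: \CC \to \PP^1_U$$
whose fibre over $0$ is supported on $D$ (this is a standard argument, cf.\ \cite{CMPT17}). It is flat, as both schemes are regular of dimension two.

\emph{Step 2: a class on the projective line.} Let $Z$ be the disjoint union over $v \in S$ of the henselisations of $\A^1_{F_v}$ at $0$. Then $f^{-1}(Z)$ is a union of henselian local schemes with closed points $P_0 \otimes F_v$, so we may trivialise the torsor over it. This gives a class $\theta \in H^3(\CC,f^{-1}(Z))$. Let $\Theta \in H^3(\PP^1_U,Z)$ be its trace along $f$.

The section $i: U \to \PP^1_U$ at infinity gives an exact sequence
$$H^1(U) \xrightarrow{\ i_*\ } H^3(\PP^1_U,Z) \longrightarrow H^3(\A^1_U,Z).$$
Both $\A^1_U \to U$ and $Z \to \partial_F$ induce isomorphisms on cohomology, so pullback along the projection $\pi$ identifies $H^3(U,\partial_F)$ with the last group. Therefore
\begin{equation}
\label{split}
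\Theta=\pi^*\Theta_0+i_*\psi'
\end{equation}
for some $\Theta_0 \in H^3(U,\partial_F)$ and $\psi' \in H^1(U)$. Mapping to $H^3(\PP^1_U)$ and applying $\int$ shows that $\psi'=\psi$.

The scheme $Z$ is a limit of schemes $Z'=\coprod_{v \in S} Z'_v$, where $Z'_v$ is an affine \'etale neighbourhood of $0$ in $\A^1_{F_v}$ with a rational point above $0$. Cohomology commutes with this limit. So we may choose $Z'$ such that the trivialisation, and hence $\Theta$, is defined with $Z'$ in place of $Z$, and such that (\ref{split}) holds in $H^3(\PP^1_U,Z')$.

\emph{Step 3: two fibres.} By Hensel's lemma, any $t \in F$ which is sufficiently close to $0$ at each $v \in S$ lifts to $Z'_v(F_v)$. It then defines a map of pairs $t:(U,\partial_F) \to (\PP^1_U,Z')$. By the Chinese remainder theorem there is such a $t$ with a simple pole at $v_0$ and no other pole on $U$. The corresponding section meets infinity only at $v_0$, and does so transversally. By (\ref{split}), the difference $t^*\Theta-0^*\Theta$ is the image of $\psi|_{v_0}$ under the Gysin map. This is non-zero by Fact \ref{cft}, so $s^*\Theta \neq 0$ for some $s \in \{0,t\}$.

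Let $P$ be a closed point of $C$ with $f(P)=s$, with multiplicity $m_P$ in the fibre and residue field $K$. Using the primes of $K$ above $S$, it gives a map of pairs $(U_K,\partial_K) \to (\CC,f^{-1}(Z'))$, and hence a class $\theta_P \in H^3(U_K,\partial_K)$. The trace commutes with base change, and as a map of sheaves to $\F$ it is determined at the generic point of $U$. So
$$s^*\Theta=\sum_{f(P)=s} m_P \Tr(\theta_P),$$
and $\theta_P \neq 0$ for some $P$. For this $P$, the torsor over $U_K$ is trivialised over $\partial_K$. It therefore extends to $\Spec \OO_K$, and the trivialisation extends to the rings $\OO_v$ for the primes above $S$. Under (\ref{excision}), $\theta_P$ corresponds to the class $\theta \in H^3(\Spec \OO_K)$ of the extended torsor, which is thus non-zero.
\end{proof}

\section{The non-liftable representation}
\label{final}

It remains to explain why $\theta$ obstructs lifts with arbitrary ramification.

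\begin{lemma}
\label{obstruct}
Let $W$ be a deformation of a finite group $G$ which is constant on every cyclic subgroup. Let $K$ be a number field and suppose we are given a $G$-torsor over $X=\Spec \OO_K$. If the resulting representation of $G_K$ on $W/\eps W$ lifts to $\Z/p^2\Z$, then $\theta(W)$ pulls back to zero in $H^3(X)$.
\end{lemma}

\begin{proof}
We regard $\ad W$ as a locally constant sheaf on $X$, and write $c \in H^2(X,\ad W)$ and $x \in H^1(X,\ad W)$ for the pullbacks of $c_W$ and $x_W$. A lift has finite image, so it is unramified outside a finite set $S$ of closed points. Then $c$ vanishes on $X \setminus S$, and hence comes from a class $c' \in H^2_S(X,\ad W)$ with support in $S$. The pullback of $\theta(W)$ is the image of
$$\Tr(c' \cup x) \in H^3_S(X)=\bigoplus_{v \in S} H^3_v(\Spec \OO_v).$$
The component at $v$ depends on $x$ only through its restriction to $\Spec \OO_v$. This restriction is pulled back from the cyclic subgroup of $G$ generated by a Frobenius element at $v$, on which $x_W$ vanishes. So every component is zero.
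\end{proof}

\begin{theorem}
\label{main}
Let $p$ be an odd prime. There is an integer $n$ with the following property. For every number field $k$ and every finite set $S_0$ of rational primes, there exist a finite extension $K/k$ and a continuous homomorphism $\rho: G_K \to \GL_n(\F)$ such that:
\begin{enumerate}[(i)]
\item $\rho$ is unramified at every place of $K$, and is trivial on the decomposition groups above $S_0$;
\item $\rho$ has no continuous lift $G_K \to \GL_n(\Z/p^2\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G$ and $W$ from Theorem \ref{group} and let $n$ be the rank of $W$. Apply Theorem \ref{field} to the class $\theta(W)$, and let $\rho$ be the representation of $G_K$ on $W/\eps W$ given by the resulting torsor. Since $K$ is totally imaginary, (i) holds. Lemma \ref{obstruct} gives (ii).
\end{proof}

\begin{remark}
The same construction gives examples over global function fields. In the proof of Theorem \ref{field}, the class $\theta(W)$ is non-zero on the fibre of $\CC$ at $v_0$, because $\psi|_{v_0} \neq 0$. The proof of Lemma \ref{obstruct} applies unchanged to this fibre. We obtain a smooth projective curve over a finite field, together with an $\F$-local system on it which does not lift modulo $p^2$ over any non-empty open subset.
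\end{remark}

\end{document}
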